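\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks, linkcolor=blue]{hyperref}

\newcommand\BBC{{\mathbb C}}
\newcommand\BBQ{{\mathbb Q}}
\newcommand\BBR{{\mathbb R}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\CF{{\mathcal F}}
\newcommand\CT{{\mathcal T}}
\newcommand\codim{\operatorname{codim}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\res{\operatorname{res}}
\newcommand\Av{\operatorname{Av}}
\newcommand\Art{\operatorname{Art}}
\newcommand\Br{\operatorname{Br}}
\newcommand\Conf{\operatorname{Conf}}
\newcommand\inverse{^{-1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\title[Involutions and the cohomology of Coxeter arrangements]
{Involutions and the integral cohomology of complements of Coxeter arrangements}
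\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $W$ be a Coxeter group of finite rank, finite or infinite, and let $M_W$
  be the complement of its complexified reflection arrangement. We decompose
  the integral cohomology of $M_W/W$ into summands indexed by the conjugacy
  classes of involutions in $W$, and we give a basis of the $W$-invariants in
  the integral cohomology of $M_W$. For a finite group and complex
  coefficients this specializes to the conjecture of Felder and Veselov,
  settled by Douglass, Pfeiffer, and R\"ohrle. The proofs use neither the
  classification of finite Coxeter groups nor a computer.
\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank $l=|S|$. We do not assume that
$W$ is finite. Let $V$ be the real vector space dual to the geometric
representation, so that the root system $\Phi$ consists of linear forms on $V$
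and the simple roots $\alpha_s$ form a basis of $V^*$. Let $U\subseteq V$ be
the interior of the Tits cone, which is all of $V$ when $W$ is finite, and put
\[
  M_W=\{\,x+iy \mid x\in U,\ y\in V,\ \alpha(x)+i\alpha(y)\neq0
  \text{ for all }\alpha\in\Phi\,\}.
\]
The group $W$ acts freely on $M_W$, and the fundamental group of $M_W/W$ is the
Artin group $\Art(W)$ \cite{lek}. The two have the same cohomology whenever
$M_W$ is aspherical. This holds for finite and for affine $W$
\cite{deligne,paolinisalvetti}, and a proof for all $W$ has been announced in
\cite{openai}. Our theorems do not depend on it.

For finite $W$, Brieskorn \cite{brieskorn} found the dimensions of the spaces
$H^p(M_W;\BBC)^W$ type by type. Felder and Veselov \cite{fv} conjectured a
basis indexed by the classes of special involutions, checked it for all but five
types, and asked for a conceptual proof. Douglass, Pfeiffer, and R\"ohrle
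settled the remaining types by machine in \cite{dpr1}. In \cite{dpr2} they
removed the computer and extended the basis to complex reflection groups and
reflection cosets, by an argument that still goes through the classification.
The integral cohomology of $M_W/W$ is computed by a complex due to Salvetti and
De Concini \cite{salvetti,dcs}. It has been worked out for individual families,
most recently by Weinstein \cite{weinstein}, to whom we refer for the history.

In this paper we remove two hypotheses from the theorem of \cite{dpr1}: that
$W$ is finite, and that the coefficients form a field of characteristic zero.
Complex conjugation acts on $M_W/W$, and its fixed set has one component for
each conjugacy class of involutions in $W$. We show that the cohomology of
$M_W/W$, over any ring, is the direct sum of the cohomology groups of these
components, shifted in degree and twisted by a sign. For finite $W$ the special
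involutions give the free part and the other involutions give the torsion. For
arbitrary $W$ the rational cohomology is expressed through centralizers of
involutions. We also find a basis of the lattice $H^*(M_W;\BBZ)^W$ for every
$W$, and a closed formula for the class computed by machine in \cite{dpr1}.
The decomposition is additive. We do not determine cup products, and we do not
treat the non-real reflection groups of \cite{dpr2}.

The fixed sets were used by Felder and Veselov to compute characters, and for
Weyl groups they were studied earlier by Looijenga \cite{looijenga}. For
symmetric groups our decomposition is the cohomological form of a known stable
splitting \cite{bp,ccmm}. The main combinatorial input is an identity of Eng
\cite{eng}. The results are stated and proved in \S\ref{sec:2}, and
\S\ref{sec:3} shows how to compute with them.

\section{Background and main results}\label{sec:2}

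\subsection{Involutions and the real locus}\label{ssec:inv}

We use the following standard facts (see \cite[Ch.~V]{bourbaki} and
\cite[App.~D]{davis}). The cone $U$ is convex, $W$ acts properly on it, and the
hyperplanes $H_\alpha=\ker\alpha$ are locally finite in $U$. Call
$I\subseteq S$ \emph{spherical} if $W_I=\langle I\rangle$ is finite, and then
let $w_I$ be its longest element. The hyperplanes cut $U$ into \emph{facets},
which are the translates of the sets
\[
  F_I=\{\,x\mid \alpha_s(x)=0\text{ for }s\in I,\ \alpha_s(x)>0\text{ for }
  s\notin I\,\},\qquad I\text{ spherical}.
\]
The stabilizer $W_F$ of a facet $F$ is also the stabilizer of each point of
$F$, and $W_{F_I}=W_I$. The hyperplanes containing $F$ cut $V$ into the
\emph{chambers of $W_F$}, and $W_F$ permutes these simply transitively. One
chamber of $W_I$ is $C_I=\{\,y\mid \alpha_s(y)>0\text{ for }s\in I\,\}$. The
linear span $\langle F\rangle$ of a facet is called a \emph{flat}.

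An \emph{involution} is an element $t$ with $t^2=1$; we allow $t=1$. Let $Z(t)$
be its centralizer, let $V_+$ and $V_-$ be its eigenspaces in $V$, and set
$d(t)=\dim V_-$. Put $\Phi_\pm=\{\,\alpha\in\Phi\mid t\alpha=\pm\alpha\,\}$ and
let $W_\pm$ be generated by the reflections in the roots of $\Phi_\pm$. Thus
$\Phi_\pm$ consists of the roots that vanish on $V_\mp$, and $W_\pm$ fixes
$V_\mp$ pointwise. By a theorem of Richardson \cite{richardson}, $t$ is
conjugate to some $w_I$ that acts as $-1$ on the span of
$\{\alpha_s\mid s\in I\}$. So $V_+$ is a flat, and $\Phi_-$ is a finite root
system of rank $d(t)$. Fix a set $\CT$ of representatives of the conjugacy
classes of involutions.

Choose a component $D_+$ of the complement in $U\cap V_+$ of the hyperplanes of
$\Phi_+$, and a component $D_-$ of the complement in $V_-$ of the hyperplanes
of $\Phi_-$. Define
\[
  \Gamma_t=\{\,g\in Z(t)\mid gD_+=D_+,\ gD_-=D_-\,\},\qquad
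  \epsilon_t(g)=\det(g|_{V_-})\quad(g\in\Gamma_t).
\]
Adjacent components are exchanged by a reflection, so $W_+\times W_-$ is
transitive on the possible choices. Hence $Z(t)=(W_+\times W_-)\Gamma_t$; this
is the usual decomposition of a centralizer, as in \cite{howlett,serre}. Let
$S(t)$ be the set of the $d(t)$ reflections in the walls of $D_-$. The group
$\Gamma_t$ permutes the corresponding simple roots of $\Phi_-$, and
$\epsilon_t$ is the sign of this permutation. We call $t$ \emph{orientable} if
$\epsilon_t$ is trivial.

A point $z\in M_W$ has real image in $M_W/W$ if and only if $\bar z=tz$ for
some $t\in W$. As the action is free, $t$ is unique and $t^2=1$. Set
\[
  M^t=\{\,z\in M_W\mid \bar z=tz\,\}=M_W\cap(V_++iV_-),\qquad
  M_t=M_W\cap(D_++iD_-),
\]
and $N_t=M_t/\Gamma_t$. The set $M_t$ is connected, since it is obtained from a
convex set by removing a locally finite family of subspaces of codimension two.
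The components of $M^t$ are the $Z(t)$-translates of $M_t$. Therefore the
manifolds $N_t$, for $t\in\CT$, are the components of the real locus of
$M_W/W$. For a commutative ring $\Bbbk$ we write $\Bbbk_{\epsilon_t}$ both for
the $\Gamma_t$-module given by $\epsilon_t$ and for the associated local system
on $N_t$.

\begin{theorem}\label{thm:split}
  Let $(W,S)$ be a Coxeter system of finite rank and $\Bbbk$ a commutative
  ring.
  \begin{enumerate}
  \item For every $p\geq0$,\label{it:s1}
    \[
      H^p(M_W/W;\Bbbk)\cong\bigoplus_{t\in\CT}
      H^{p-d(t)}(N_t;\Bbbk_{\epsilon_t}).
    \]
  \item If the order of every finite subgroup of $\Gamma_t$ is a unit in
    $\Bbbk$, then
    $H^*(N_t;\Bbbk_{\epsilon_t})\cong H^*(\Gamma_t;\Bbbk_{\epsilon_t})$.
    \label{it:s2}
  \item If $W$ is finite, then $\Gamma_t$ is a finite Coxeter group with sign
    character $\epsilon_t$, and
    $H^*(N_t;\Bbbk_{\epsilon_t})\cong
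    H^*(M_{\Gamma_t}/\Gamma_t;\Bbbk_{\sgn})$. \label{it:s3}
  \end{enumerate}
\end{theorem}

In particular, for every $W$ we have
\[
  H^p(M_W/W;\BBQ)\cong\bigoplus_{t\in\CT}H^{p-d(t)}(\Gamma_t;\BBQ_{\epsilon_t}),
\]
and $M_W/W$ has the same total mod $2$ Betti number as its real locus.

For a reflection $r$ with root $\alpha$, let $a_r\in H^1(M_W;\BBZ)$ be the class
of $d\alpha/(2\pi i\alpha)$. For a finite set $T$ of reflections, taken in some
order, let $a_T$ be the product of the $a_r$ with $r\in T$. If $t$ is
orientable, define
\[
  \omega_t=\sum_{w\in W/Z(t)} w\Bigl(\sum_{u\in W_-}u\,a_{S(t)}\Bigr)
  \in H^{d(t)}(M_W;\BBZ).
\]
We show in \S\ref{ssec:proof} that the inner sum is fixed by $Z(t)$ and that
the outer sum makes sense even when it is infinite.

When $W$ is finite we identify $V$ and $V^*$ by an invariant inner product. In
the terminology of \cite{fv}, $t$ is then \emph{special} if each root has its
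projection to $V_+$ proportional to a root in $\Phi_+$, or its projection to
$V_-$ proportional to a root in $\Phi_-$.

\begin{theorem}\label{thm:inv}
  Let $(W,S)$ be a Coxeter system of finite rank.
  \begin{enumerate}
  \item The group $H^*(M_W;\BBZ)^W$ is free abelian, and the classes
    $2^{-d(t)}\omega_t$, for the orientable $t\in\CT$, form a basis.
    \label{it:i1}
  \item If $W$ is finite, then $t$ is orientable if and only if it is special,
    and this holds if and only if $\Gamma_t=1$. \label{it:i2}
  \end{enumerate}
\end{theorem}

For finite $W$ let $\Av=|W|\inverse\sum_{w\in W}w$. If $t$ is special, then
$Z(t)=W_+\times W_-$, and so $\omega_t=[W:W_+]\Av(a_{S(t)})$. Thus the two
theorems, together with Deligne's theorem \cite{deligne}, have the following
consequence. Its first part, tensored with $\BBC$, is the Felder-Veselov
conjecture.

\begin{corollary}\label{cor:finite}
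  Let $W$ be a finite Coxeter group.
  \begin{enumerate}
  \item The classes $2^{-d(t)}[W:W_+]\Av(a_{S(t)})$, for the special
    $t\in\CT$, form a basis of $H^*(M_W;\BBZ)^W$.
  \item $H^p(\Art(W);\BBZ)\cong\bigoplus_{t\in\CT}
    H^{p-d(t)}(\Art(\Gamma_t);\BBZ_{\sgn})$. A special $t$ contributes one copy
    of $\BBZ$, in degree $d(t)$. Any other $t$ contributes finite groups whose
    orders involve only primes dividing $|\Gamma_t|$.
  \end{enumerate}
\end{corollary}

For the last assertion, apply Theorem \ref{thm:split}\,\eqref{it:s2} with
$\Bbbk=\BBZ[1/|\Gamma_t|]$.

The plan of the proofs is to stratify $M_W$ and the real locus compatibly and
to compare the two cochain complexes. This gives Theorem \ref{thm:split}.
Theorem \ref{thm:inv} then reduces to a residue calculation in top degree.

\subsection{A cochain complex}

All of our spaces arise from the following data, which we call a
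\emph{configuration}: non-empty open convex subsets $D$ and $D'$ of two real
vector spaces, and a family of pairs $(\lambda_j,\mu_j)$ of non-zero linear
forms on these spaces, such that the family $(\ker\lambda_j)$ is locally finite
in $D$. Set
\[
  E=\{\,(x,y)\in D\times D'\mid (\lambda_j(x),\mu_j(y))\neq(0,0)
  \text{ for all }j\,\}.
\]
The $\lambda_j$ cut $D$ into facets. Given a facet $F$, the finitely many
$\mu_j$ with $\lambda_j|_F=0$ cut $D'$ into open convex sets, the
\emph{chambers over $F$}. The sets $F\times C$, with $C$ a chamber over $F$,
are the \emph{strata} of $E$. The closure of $F\times C$ in $E$ is the union of
the strata $F'\times C'$ with $F'\subseteq\overline F$ and $C'\subseteq C$.

Let $Y$ be either $E$ with its strata, or $D$ with its facets as strata. For a
stratum $\sigma$ let $o(\sigma)\cong\BBZ$ be the orientation line of its normal
space. Note that $o(F\times C)=o(F)$. Set
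\[
  K^p(Y;\Bbbk)=\prod_{\codim\sigma=p}o(\sigma)\otimes\Bbbk .
\]
If $\sigma'\subseteq\overline\sigma$ has dimension one less than $\sigma$, then
the direction pointing from $\sigma'$ into $\sigma$ determines an isomorphism
$o(\sigma)\to o(\sigma')$. Let $\delta$ be the sum of these isomorphisms.

The complex $(K^*(Y;\Bbbk),\delta)$ computes $H^*(Y;\Bbbk)$. Indeed, the strata
of codimension at most $p$ form an open set $Y_p$. The strata are convex, so by
the Thom isomorphism $H^*(Y_p,Y_{p-1};\Bbbk)$ is $K^p(Y;\Bbbk)$, concentrated
in degree $p$, and $\delta$ is the connecting homomorphism. Now suppose that a
group $G$ acts linearly on the configuration, properly on $E$, and freely on
the set of strata of $E$. The same argument, applied to $E/G$, gives
\begin{equation}\label{eq:quot}
  H^*(E/G;\Bbbk_\epsilon)\cong H^*\bigl(K^*(E;\Bbbk_\epsilon)^G\bigr)
\end{equation}
for every character $\epsilon\colon G\to\{\pm1\}$.

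\begin{lemma}\label{lem:proj}
  In this situation, suppose that for every facet $F$ the stabilizer $G_F$ is
  simply transitive on the chambers over $F$ and acts trivially on
  $o(F)\otimes\BBZ_\epsilon$. Then
  $H^*(E/G;\Bbbk_\epsilon)\cong H^*\bigl(K^*(D;\Bbbk_\epsilon)^G\bigr)$.
\end{lemma}

\begin{proof}
  Define $K^*(D;\Bbbk_\epsilon)\to K^*(E;\Bbbk_\epsilon)$ by copying the value
  at $F$ to each stratum $F\times C$. If $F'\subseteq\overline F$, then a
  chamber over $F'$ lies in exactly one chamber over $F$, so this map commutes
  with $\delta$. It is injective and equivariant. By hypothesis an invariant
  cochain on $E$ takes the same value on all strata over $F$. So the map is
  bijective on invariants, and \eqref{eq:quot} applies.
\end{proof}

\subsection{A reduction to the real locus}

Let $\ell$ be the length function. For spherical subsets $J\subseteq I$, let
$W_I^J$ be the set of $u\in W_I$ such that $u\alpha_s$ is positive for all
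$s\in J$. These are the shortest representatives of the cosets $uW_J$. We need
the identity
\begin{equation}\label{eq:eng}
  \sum_{u\in W_I^J}(-1)^{\ell(u)}
  =\bigl|\{\,u\in W_I^J\mid w_IuW_J=uW_J\,\}\bigr| .
\end{equation}
It is due to Eng \cite{eng}, and Reiner \cite{reiner} has given a case-free
proof. For $u\in W_I^J$, the longest element of $w_IuW_J$ is $w_Iu$, and that of
$uW_J$ is $uw_J$. So the condition in \eqref{eq:eng} says that $w_Iu=uw_J$.
Taking lengths, we see that it implies
\begin{equation}\label{eq:len}
  2\ell(u)=\ell(w_I)-\ell(w_J).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:split}\,\eqref{it:s1}]
  The space $M_W$ comes from the configuration with $D=U$, $D'=V$, and the
  pairs $(\alpha,\alpha)$. Its strata are the sets $w\sigma_I$, where
  $\sigma_I=F_I+iC_I$, and $W$ permutes them freely. Choose a generator of
  $o(F_I)$ for each spherical $I$. Then $K^*(M_W;\Bbbk)^W$ has a basis of
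  cochains $e_I$ of degree $|I|$, where $e_I$ is supported on the orbit of
  $\sigma_I$ and takes the chosen generator as its value at $\sigma_I$.

  The closure of $u\sigma_J$ contains $\sigma_I$ if and only if $J\subseteq I$,
  $u\in W_I$, and $C_I\subseteq uC_J$, that is, if and only if $u\in W_I^J$.
  Such a $u$ acts on $o(F_I)$ by $(-1)^{\ell(u)}$. Therefore
  \[
    \delta e_J=\sum_I [I:J]\,b_{I,J}\,e_I,\qquad
    b_{I,J}=\sum_{u\in W_I^J}(-1)^{\ell(u)} .
  \]
  Here $I$ runs over the spherical subsets obtained by adding one element to
  $J$, and $[I:J]=\pm1$ is the incidence number of $F_J$ and $F_I$. This is the
  complex of \cite{salvetti,dcs}.

  The space $M_t$ comes from the configuration with $D=D_+$, $D'=D_-$, and the
  pairs $(\alpha|_{V_+},\alpha|_{V_-})$ for $\alpha\notin\Phi_+\cup\Phi_-$. A
  facet of $U$ that meets $V_+$ is contained in $V_+$. So the facets of $D_+$
  are facets of $U$, and the strata of $M_t$ are its non-empty intersections
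  with the strata of $M_W$. We stratify all components of all $M^t$ in this
  way.

  If $x+iy\in\sigma_I\cap M^t$, then $t$ fixes $x$ and sends $y$ to $-y$. Hence
  $t\in W_I$ and $tC_I=-C_I$, so $t=w_I$. Conversely, for $x\in F_I$ and
  $y\in C_I$, the point $x+i(y-w_Iy)$ lies in $\sigma_I\cap M^{w_I}$. Thus every
  stratum of $M_W$ meets exactly one $M^t$, and the strata of $\coprod_tM^t$ are
  the sets $w\tau_I$, where $\tau_I=\sigma_I\cap M^{w_I}$.

  Let $\sigma$ be a stratum over the facet $F$, and let $\tau=\sigma\cap M^t$ be
  non-empty. The normal space of $\sigma$ in $M_W$ is
  \[
    V/\langle F\rangle=V_+/\langle F\rangle\oplus V_-,
  \]
  and the first summand is the normal space of $\tau$ in $M^t$. Hence
  $\codim\sigma=\codim\tau+d(t)$, and $o(\sigma)$ is the tensor product of
  $o(\tau)$ with the orientation line of $V_-$. These identifications are
  $W$-equivariant and respect the incidence isomorphisms. The group $\Gamma_t$
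  acts on the orientation line of $V_-$ by $\epsilon_t$. It follows that the
  complex
  \[
    K'=\bigoplus_{t\in\CT}K^{*-d(t)}(M_t;\Bbbk_{\epsilon_t})^{\Gamma_t}
  \]
  has a basis of cochains $e'_I$ of degree $|I|$, indexed by all spherical $I$.
  The stratum $u\tau_J$ lies in $M^{uw_Ju\inverse}$, so its closure contains
  $\tau_I$ if and only if $u\in W_I^J$ and $uw_Ju\inverse=w_I$. Therefore
  \[
    \delta e'_J=\sum_I[I:J]\,b'_{I,J}\,e'_I,\qquad
    b'_{I,J}=\sum_{\substack{u\in W_I^J\\ w_Iu=uw_J}}(-1)^{\ell(u)} .
  \]

  Put $\eta_I=(-1)^{\lfloor\ell(w_I)/2\rfloor}$. By \eqref{eq:len}, each term of
  the last sum equals $\eta_I\eta_J$. By \eqref{eq:eng}, the number of terms is
  $b_{I,J}$. So $b'_{I,J}=\eta_I\eta_Jb_{I,J}$, and $e_I\mapsto\eta_Ie'_I$ is an
  isomorphism of complexes from $K^*(M_W;\Bbbk)^W$ to $K'$. Now apply
  \eqref{eq:quot} to both sides.
\end{proof}

\subsection{The summands}

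\begin{proof}[Proof of Theorem \ref{thm:split}\,\eqref{it:s2}]
  We check that the action of $\Gamma_t$ on the above configuration for $M_t$
  satisfies the hypotheses of Lemma \ref{lem:proj}. Let $F$ be a facet of $D_+$.
  Then $t\in W_F$, all roots of $\Phi_-$ vanish on $F$, and no root of $\Phi_+$
  does. The chambers over $F$ are the sets $C\cap V_-$, where $C$ is a chamber
  of $W_F$ that meets $D_-$. Every such $C$ satisfies $tC=-C$.

  Take two such chambers and write them as $C$ and $gC$, with $g\in W_F$ unique.
  Then $g\inverse tgC=-C=tC$, so $g\in Z(t)$. Since $g$ fixes $F$, it preserves
  $D_+$. Since it maps $C\cap V_-$ to $gC\cap V_-$, it preserves $D_-$. So
  $g\in\Gamma_t$, and $\Gamma_t\cap W_F$ is simply transitive on the chambers
  over $F$.

  The hyperplanes of $W_F$ that separate $C$ from $gC$ are permuted by $t$. A
  fixed one would belong to a root of $\Phi_-$, but these roots have constant
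  sign on $D_-$. So the number of separating hyperplanes is even and
  $\det g=1$. Now $g$ acts on $o(F)\otimes\BBZ_{\epsilon_t}$ by
  \[
    \det(g|_{V_+/\langle F\rangle})\det(g|_{V_-})=\det g=1 .
  \]

  By Lemma \ref{lem:proj}, $H^*(N_t;\Bbbk_{\epsilon_t})$ is the cohomology of
  $K^*(D_+;\Bbbk_{\epsilon_t})^{\Gamma_t}$. As $D_+$ is convex,
  $K^*(D_+;\Bbbk_{\epsilon_t})$ is a resolution of the $\Gamma_t$-module
  $\Bbbk_{\epsilon_t}$. Its terms are products of modules coinduced from the
  finite groups $\Gamma_t\cap W_F$, whose orders are units in $\Bbbk$. By
  Shapiro's lemma these terms are acyclic, so their invariants compute
  $H^*(\Gamma_t;\Bbbk_{\epsilon_t})$.
\end{proof}

\subsection{Finite groups and special involutions}

In this subsection $W$ is finite and $t$ is fixed. Call a root $\alpha$
\emph{bad} if neither of its projections $\alpha_\pm\in V_\pm$ is proportional
to a root in $\Phi_\pm$. So $t$ is special precisely when no root is bad.

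If $\alpha$ is bad, then $\alpha_+$ and $\alpha_-$ are non-zero and span a plane
$P$ that contains $\alpha$ and $t\alpha$. The roots in $P$ form a dihedral root
system, and $t$ permutes their lines without fixed points. The number of lines
is therefore even, so $W$ contains the element $z_\alpha$ that acts as $-1$ on
$P$ and as $1$ on $P^\perp$. This element commutes with $t$, and acts on
$V_\pm$ as the reflection in $\alpha_\pm$. Let $R_t$ be the set of those
$z_\alpha$ for which $\alpha$ is bad and vanishes at some point of $D_++iD_-$.
For $z\in R_t$ let $H_z^\pm$ be its mirror in $V_\pm$. A root that is not bad
vanishes nowhere on $D_++iD_-$, and so
\begin{equation}\label{eq:coarse}
  M_t=(D_++iD_-)\setminus\bigcup_{z\in R_t}(H_z^++iH_z^-).
\end{equation}

The next lemma implies that $Z(t)$ is generated by involutions $z$ with
$d(z)\leq2$. Serre proved this type by type in \cite[Th.~1.1]{serre}.

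\begin{lemma}\label{lem:refl}
  The group $\Gamma_t$ acts faithfully on each of $V_+$ and $V_-$ as a
  reflection group whose set of reflections is $R_t$. Moreover, $R_t$ is empty
  if and only if $t$ is special.
\end{lemma}

\begin{proof}
  Each $z\in R_t$ fixes a point of $D_++iD_-$, so $R_t$ is a
  conjugation-stable subset of $\Gamma_t$. The finite group $\Gamma_t$ fixes a
  point $x_0+iy_0$ of the convex set $D_++iD_-$.

  The group generated by $R_t$ is transitive on the chambers into which the
  mirrors $H_z^+$ cut $V_+$. Suppose that $g\in\Gamma_t$ preserves one of these
  chambers, say $C$. The convex set $C\cap D_+$ is non-empty, because
  $x_0\in\overline C\cap D_+$, so it contains a point $x$ fixed by $g$. By
  \eqref{eq:coarse} the point $x+iy_0$ lies in $M_W$, where $W$ acts freely.
  Hence $g=1$.

  Thus $\Gamma_t$ is generated by $R_t$ and is simply transitive on the
  chambers. In particular it acts faithfully on $V_+$. It contains no further
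  reflection of $V_+$, since such a reflection would preserve a chamber. The
  same argument applies to $V_-$.

  If $t$ is special, then $R_t$ is empty. If $\alpha$ is bad, then
  $H_\alpha\cap V_\pm$ is a hyperplane of $V_\pm$ different from those of
  $\Phi_\pm$, so it contains a point that lies on none of them. Hence some
  translate of $\alpha$ under $W_+\times W_-$ vanishes at a point of
  $D_++iD_-$, and $R_t$ is not empty.
\end{proof}

Since $\epsilon_t(z)=-1$ for $z\in R_t$, the lemma shows that $\epsilon_t$ is
the sign character of $\Gamma_t$. So $\epsilon_t$ is trivial if and only if
$R_t=\emptyset$, if and only if $\Gamma_t=1$. This proves Theorem
\ref{thm:inv}\,\eqref{it:i2}.

\begin{proof}[Proof of Theorem \ref{thm:split}\,\eqref{it:s3}]
  By \eqref{eq:coarse}, $M_t$ also comes from a configuration on $D_+$ and $D_-$
  whose pairs are indexed by $R_t$. Its facets are the sets $F\cap D_+$, where
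  $F$ is a facet of the reflection group $\Gamma_t$ in $V_+$. All of these sets
  are non-empty, because $x_0\in\overline F\cap D_+$.

  The stabilizer of $F$ in $\Gamma_t$ is generated by the $z\in R_t$ that fix
  $F$, and these are all of its reflections on $V_-$. So it is simply transitive
  on the chambers that their mirrors cut out in $V_-$, and each of these
  chambers meets $D_-$ near $y_0$. Each such $z$ acts by $-1$ on both $o(F)$ and
  $\BBZ_{\epsilon_t}$. By Lemma \ref{lem:proj}, $H^*(N_t;\Bbbk_{\epsilon_t})$ is
  the cohomology of $K^*(V_+;\Bbbk_{\sgn})^{\Gamma_t}$, formed with the facets
  of $\Gamma_t$.

  Lemma \ref{lem:proj} applies in the same way to the configuration with
  $D=D'=V_+$ and the mirrors $H_z^+$ in both factors, and it yields the same
  complex. In this case $E$ is the product of $M_{\Gamma_t}$ with a vector
  space on which $\Gamma_t$ acts trivially.
\end{proof}

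\subsection{Top degree invariants}\label{ssec:top}

We continue to assume that $W$ is finite, and write $A^l(W)=H^l(M_W;\BBZ)$.
This is the top component of the integral Orlik-Solomon algebra. Fix a linear
order on the reflections. A \emph{broken circuit} is a minimal dependent set of
reflections with its largest element removed. The group $A^l(W)$ is free
abelian, with basis the monomials $a_T$ for which $T=(r_1<\dots<r_l)$ is
independent and contains no broken circuit \cite[\S3.1, \S5.4]{orlikterao}.

A \emph{flag} is a chain $\CF=(X_0\supset X_1\supset\dots\supset X_l)$ of flats
with $\codim X_k=k$. The iterated residue along $\CF$ is a homomorphism
$\res_\CF\colon A^l(W)\to\BBZ$ (see \cite{sv,szenes}). It sends
$a_{r_1}\dotsm a_{r_l}$ to $\sgn\pi$ if there is a permutation $\pi$ such that,
for all $k$, the common fixed space of $r_{\pi(1)},\dots,r_{\pi(k)}$ is $X_k$.
Otherwise it sends the monomial to $0$.

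For a basis word $T$, let $\CF(T)$ be the flag in which $X_k$ is the common
fixed space of $r_1,\dots,r_k$. The residues along these flags are the
coordinate functions of the basis, as in \cite{szenes}:
\begin{equation}\label{eq:dual}
  a=\sum_T\res_{\CF(T)}(a)\,a_T\qquad\text{for all }a\in A^l(W).
\end{equation}
To see this, note that $r_k$ is the largest reflection fixing $X_k$, since $T$
contains no broken circuit. Suppose $T'$ is a basis word with
$\res_{\CF(T)}(a_{T'})\neq0$. Then $T$ and $T'$ both end in the largest
reflection. This reflection does not fix $X_{l-1}$, so the other letters of $T'$
have common fixed space $X_{l-1}$. Repeating the argument gives $T'=T$.

Call a flag \emph{involutive} if each $X_k$ is the fixed space of an involution
in $W$. Put $\omega_S=\sum_{w\in W}w\,a_S$.

\begin{proposition}\label{pro:top}
  Let $W$ be a finite Coxeter group of rank $l$.
  \begin{enumerate}
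  \item If $w_S\neq-1$, then $A^l(W)^W=0$. \label{it:t1}
  \item The residue $\res_\CF(\omega_S)$ is $\pm2^l$ if $\CF$ is involutive, and
    is $0$ otherwise. \label{it:t2}
  \item If $w_S=-1$, then $A^l(W)^W$ is infinite cyclic with generator
    $2^{-l}\omega_S$. \label{it:t3}
  \end{enumerate}
\end{proposition}

\begin{proof}
  The rank of $A^l(W)^W$ is the dimension of $H^l(M_W/W;\BBQ)$. The groups
  $\Gamma_t$ are finite, so by Theorem \ref{thm:split} only an involution with
  $d(t)=l$ can contribute to this dimension. The only candidate is $t=w_S=-1$,
  and then $\Gamma_t=1$. Hence the rank is $1$ if $w_S=-1$ and $0$ otherwise.
  This proves \eqref{it:t1}.

  We prove \eqref{it:t2} by induction on $l$, the case $l=0$ being clear. If
  $w_S\neq-1$, then no flag is involutive, and $\omega_S=0$ by \eqref{it:t1}.
  Suppose $w_S=-1$. Choose facets spanning the $X_k$, each in the closure of the
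  one before, and move the first to $F_\emptyset$. Since $\omega_S$ is
  invariant, this allows us to assume that $X_k$ is the fixed space of
  $s_1,\dots,s_k$ for some ordering $s_1,\dots,s_l$ of $S$. Up to a sign,
  $a_S=a_Ia_{s_l}$ with $I=(s_1,\dots,s_{l-1})$.

  The factors of $wa_S$ correspond to the walls of the simplicial cone
  $wF_\emptyset$. So $\res_\CF(wa_S)=0$ unless one of the two rays $\pm F_I$ of
  the line $X_{l-1}$ is an edge of this cone. This happens exactly when $w$ lies
  in one of the two disjoint sets $W_I$ and $W_Iw_S$. We have $w_Sa_S=a_S$.
  Also, for $u\in W_I$, we have $\res_\CF(u(a_Ia_{s_l}))=\res_{\CF'}(ua_I)$,
  where $\CF'$ is the flag for $W_I$ given by $X_0,\dots,X_{l-1}$. Hence
  \[
    \res_\CF(\omega_S)=\pm2\res_{\CF'}(\omega_I).
  \]
  The flag $\CF$ is involutive if and only if $\CF'$ is, so \eqref{it:t2}
  follows.

  For \eqref{it:t3}, let $t\neq1$ be an involution and $r$ a reflection in
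  $W_-$. Then $tr$ is an involution whose fixed space contains that of $t$ with
  codimension one. Starting from $t=-1$, we obtain an involutive flag. So
  $\omega_S\neq0$. By \eqref{eq:dual} and \eqref{it:t2}, the coordinates of
  $2^{-l}\omega_S$ lie in $\{0,\pm1\}$. It is therefore a primitive vector of
  $A^l(W)$, and it generates the rank one group $A^l(W)^W$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inv}}\label{ssec:proof}

Only part \eqref{it:i1} remains, and $W$ is again arbitrary. For a flat $X$,
let $W_X$ be its pointwise stabilizer, a finite Coxeter group of rank
$\codim X$, and set $A_X=A^{\codim X}(W_X)$. Brieskorn's lemma
\cite[\S5.4]{orlikterao} says that the $p$th integral cohomology group of the
complement of a finite arrangement is the direct sum of the top cohomology
groups of its localizations at the flats of codimension $p$. It extends as
follows.

\begin{lemma}\label{lem:bries}
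  There is a $W$-equivariant isomorphism
  $H^p(M_W;\BBZ)\cong\prod_{\codim X=p}A_X$.
\end{lemma}

\begin{proof}
  Let $f\colon M_W\to U$ be the real part. The preimage of a small ball around
  $x\in U$ is homotopy equivalent to the complement of the complexified
  hyperplanes through $x$. So the stalk of $R^pf_*\BBZ$ at $x$ is the sum of the
  $A_X$ with $x\in X$ and $\codim X=p$.

  The monomials spanning $A_X$ define classes on all of $M_W$. They vanish over
  a neighborhood of any $x\notin X$, because each has a factor whose root is
  non-zero at $x$. Hence $R^pf_*\BBZ$ is the locally finite direct sum of the
  constant sheaves $A_X$ on the closed convex subsets $X\cap U$ of $U$. It has
  no higher cohomology, and its group of global sections is $\prod A_X$. The
  Leray spectral sequence of $f$ now gives the result.
\end{proof}

There are finitely many orbits of flats. So $H^*(M_W;\BBZ)^W$ is the direct
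sum, over representatives $X$ of the orbits, of the invariants in $A_X$ of the
setwise stabilizer of $X$. By Proposition \ref{pro:top}, $A_X^{W_X}=0$ unless
the longest element $t$ of $W_X$ acts as $-1$ on $V/X$. In that case $X$ is the
fixed space of $t$ and $W_X=W_-$. The flats of this kind correspond
equivariantly to the involutions in $W$, so the stabilizer of $X$ is $Z(t)$.

By Proposition \ref{pro:top} again, $A_X^{W_-}$ is generated by
$2^{-d(t)}\sum_{u\in W_-}u\,a_{S(t)}$. The group $W_+$ fixes each root of
$\Phi_-$, so it fixes this generator. An element $g\in\Gamma_t$ normalizes
$W_-$ and permutes $S(t)$, so it multiplies the generator by $\epsilon_t(g)$.
Since $Z(t)=(W_+\times W_-)\Gamma_t$, the group $A_X^{Z(t)}$ is zero if $t$ is
not orientable, and equals $A_X^{W_-}$ if it is. In the second case the outer
sum in $\omega_t$ has one term in each factor $A_{wX}$ of Lemma
\ref{lem:bries}, and $2^{-d(t)}\omega_t$ generates the invariants supported on
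the orbit of $X$. This completes the proof.\qed

\section{Computational aspects}\label{sec:3}

\subsection{Broken circuit coordinates}

Let $W$ be finite with $w_S=-1$. The machine computation in \cite{dpr1} expands
$\omega_S$ in a broken circuit basis, and the authors observe that few basis
elements occur. By \eqref{eq:dual} and Proposition \ref{pro:top}, for every
order on the reflections,
\[
  \sum_{w\in W}w\,a_S=2^l\sum_{\CF(T)\text{ involutive}}\pm\,a_T .
\]
The proof also gives the signs. Move $\CF(T)$ to the flag defined by an ordering
of $S$. The sign of $a_T$ is then the sign of this ordering relative to the one
used in $a_S$.

\subsection{Finite groups}

For the symmetric group $\mathfrak S_n$, a product $t$ of $k$ disjoint
transpositions has $d(t)=k$ and $\Gamma_t=\mathfrak S_k$. For the braid groups
$\Br_n$, Corollary \ref{cor:finite} therefore reads
\[
  H^p(\Br_n;\BBZ)\cong\bigoplus_{2k\leq n}H^{p-k}(\Br_k;\BBZ_{\sgn}),
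\]
in agreement with \cite{bp,ccmm}.

With sign coefficients, the numbers $b_{I,J}$ are replaced by the indices
$[W_I:W_J]$. One finds by hand that, for $k=2,3,4$, the non-zero groups
$H^q(\Br_k;\BBZ_{\sgn})$ occur for $1\leq q\leq k-1$, and are $\BBZ/2$,
$\BBZ/3$, $\BBZ/2$ for $q=1,2,3$. By \cite{serre}, the ten classes of
involutions in type $E_8$ have the following invariants.
\[
  \begin{array}{c|cccccccccc}
    d(t)&0&1&2&3&4&4&5&6&7&8\\ \hline
    \Gamma_t&1&1&\mathfrak S_2&\mathfrak S_3&\mathfrak S_3&\mathfrak S_4&
    \mathfrak S_3&\mathfrak S_2&1&1
  \end{array}
\]
So the integral cohomology groups of $\Art(E_8)$ in degrees $0,\dots,8$, first
computed by Salvetti \cite{salvetti}, are
\[
  \BBZ,\quad \BBZ,\quad 0,\quad \BBZ/2,\quad \BBZ/2,\quad
  \BBZ/2\oplus\BBZ/6,\quad \BBZ/3\oplus\BBZ/6,\quad
  \BBZ\oplus\BBZ/2\oplus\BBZ/6,\quad \BBZ .
\]

\subsection{Type $\widetilde A$}

This is the classical affine family not treated in \cite{weinstein}. Let $W$
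have type $\widetilde A_{n-1}$, with $n\geq3$. Dividing by the value of the null
root identifies $M_W/W$, compatibly with conjugation, with the product of a
half-plane and the space of $n$-element subsets of $\BBC/\BBZ$ with sum zero.

A real point consists of $k$ conjugate pairs and $n-2k$ real points. Here
$d(t)=k$, and $\epsilon_t$ is the sign of the permutation of the pairs. If
$2k<n$, then for given pairs the real points range over an open simplex. So
$N_t$ is homotopy equivalent to the space $\Conf_k(\BBC^\times)$ of $k$-element
subsets of $\BBC^\times$. If $2k=n$, then the real parts of the pairs add up to
$0$ or $1/2$. This gives two components, each homotopy equivalent to the orbit
space of type $\widetilde A_{k-1}$. Hence
\[
  H^p(\Art(\widetilde A_{n-1});\BBZ)\cong
  \bigoplus_{2k<n}H^{p-k}(\Conf_k(\BBC^\times);\BBZ_{\sgn})\oplus Q^p,
\]
where $Q^p=0$ if $n$ is odd, and $Q^p$ is the sum of two copies of
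$H^{p-m}(\Art(\widetilde A_{m-1});\BBZ_{\sgn})$ if $n=2m$.

\subsection{Orientable involutions in infinite groups}

For finite $W$, the special involutions are characterized in \cite{pr} by the
condition that Howlett's complement centralizes $W_-$, and this is the
criterion used in \cite{dpr1}. It cannot replace orientability in Theorem
\ref{thm:inv}.

Let the Coxeter graph be a cycle with nodes $s_0,\dots,s_6$ and all labels
equal to $5$. A subset $I$ is spherical if and only if its connected components
have at most two nodes, and then $d(w_I)$ is the number of components. Take
$t=s_0s_2s_4$. There are seven spherical subsets of size three with three
components, seven of size four, and no others with three components. The
corresponding strata of $N_t$ are arranged in a cycle, so $N_t$ is homotopy
equivalent to a circle. Crossing a wall moves one reflection along an edge of
the graph, and one circuit carries $(s_0,s_2,s_4)$ to $(s_2,s_4,s_0)$.

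Thus $\Gamma_t$ acts on $S(t)$ through a $3$-cycle. It does not centralize
$W_-$, and yet $t$ is orientable. Accordingly $\omega_t/8$ is a non-zero
invariant, and $t$ contributes a copy of $\BBZ$ to both $H^3(M_W/W;\BBZ)$ and
$H^4(M_W/W;\BBZ)$.

\end{document}
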